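\documentclass[letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ACFO}{\mathrm{ACFO}}
\newcommand{\meno}{\medskip \noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\sloppy

\title[Circularly ordered fields without the Weil bounds]{Circularly ordered fields \\ without the Weil bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved that algebraically closed fields with a multiplicative circular order have a model companion $\ACFO$, and that every such order makes the algebraic closure of a finite field a model of $\ACFO$. We give short proofs of both theorems. The first is obtained from a single density axiom scheme, uniformly in the characteristic. For the second, Parseval's identity and Euler's argument for the divergence of $\sum 1/p$ take the place of the Riemann hypothesis for curves.
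\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a prime $p$ and an algebraic closure $\ff$ of $\ff_p$. In \cite{Tran}, Tran deduced from the Weil bounds that $\ff$ stays model complete when its multiplicative group is circularly ordered. This paper is prompted by a question about that proof:
\begin{center}
{\it How much number theory does the tameness of these structures require?}
\end{center}
We will see that the orthogonality of characters and Riemann's inequality are enough. The model-theoretic half of the proof can also be made much shorter.

\meno Let us recall the setting. A ternary relation $\triangleleft$ on an abelian group $G$ is a {\bf circular order} if:
\begin{enumerate}
\item it holds only of triples of distinct elements;
\item it is preserved by translations and by cyclic permutations of its arguments;
\item for each $a\in G$, the relation $\triangleleft(a,\cdot,\cdot)$ is a strict linear order on $G\setminus\{a\}$.
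\end{enumerate}
We work in the language $\{0,1,+,-,\times,{}^{-1},\triangleleft\}$, with $0^{-1}=0$. The models of $\ACFO^-$ are the pairs $(F,\triangleleft)$ in which $F$ is an algebraically closed field, of any characteristic, and $\triangleleft$ is a circular order on $F^\times$. The first of the two main theorems of \cite{Tran} is proved in Sections~\ref{sec:covers} and~\ref{sec:companion}:

\begin{thm}[Tran]\label{thm:companion}
There is a model companion $\ACFO$ of $\ACFO^-$.
\end{thm}

\noindent We unwind $F^\times$ to a linearly ordered group $H$, to be thought of as a group of logarithms. Existential closedness then amounts to one condition: the logarithms of the points of a variety on which no nontrivial monomial is constant are dense in $(\qq\otimes H)^m$. Since density is measured in the divisible hull of $H$, we never have to keep track of divisibility in $H$, or to study the theories of $F^\times$ and $(F^\times,\triangleleft)$.

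\meno The second main theorem is the subject of Section~\ref{sec:standard}:

\begin{thm}[Tran]\label{thm:standard}
For every circular order $\triangleleft$ on $\ff^\times$, the structure $(\ff,\triangleleft)$ is a model of $\ACFO$.
\end{thm}

\noindent The order comes from an injective character $\chi$ of $\ff^\times$, and one needs cancellation in sums of $\chi(f(a))$ over the $\ff_{q^n}$-points $a$ of a curve. The key point is that $q$ stays fixed while $n$ grows. By Frobenius symmetry, the $n$ characters $\chi,\chi^q,\ldots,\chi^{q^{n-1}}$ all give the same sum, so Parseval's identity saves a factor of $\sqrt n$. If density failed, the curve would therefore have only $O(q^n/n)$ points over $\ff_{q^n}$. This is too few for its Euler product to diverge.

\meno The earlier proofs of Theorem~\ref{thm:standard} known to us are the three compared in the last remark of \cite{Tran}: Tran's two arguments and a shortcut due to Hrushovski. Each uses the estimates of Weil or Deligne, both to count points and to bound character sums. Kruckman, Tran, and Walsberg \cite{KTW} later placed $\ACFO$ within their general theory of interpolative fusions.

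\meno Several of our ingredients are borrowed. From \cite{Tran} we keep the overall plan, which is modeled on \cite{CP}, the use of universal covers, and the statement of Lemma~\ref{lem:product}, which we prove differently. The definability expressed by that lemma was already used by Zilber \cite{Zilber}. Splitting off $F^\times$ by divisibility, as in Lemma~\ref{lem:ec-dense}, is a standard step; d'Elb\'ee \cite{dElbee} uses it for a related theory. Bounding a sum by a moment in which it occurs many times is a method of Mordell \cite{Mordell}; see also \cite{Davenport}. Our instance of it reflects the known fact that most orbits of multiplication by $q$ on a large cyclic group are equidistributed; see \cite[Section 4]{Griffon} and \cite[Section 9]{Ulmer}. Testing density against one trigonometric polynomial follows Hrushovski \cite[Section 3]{Hrushovski}. None of these papers is needed for the proofs, which assume only textbook algebra, analysis, and model theory.

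\subsection*{Notations and conventions}
The letters $m$ and $n$ denote positive integers, $q$ is a power of $p$, $F$ is an algebraically closed field, and $\bbT$ is the complex unit circle. Maps are applied to tuples coordinatewise. For $l\in\zz^m$, we write $x^l=x_1^{l_1}\cdots x_m^{l_m}$. A {\bf variety} is a nonempty irreducible constructible subset of some $(F^\times)^m$, and a {\bf curve} is a variety of dimension one. As in \cite{Tran}, a variety is {\bf multiplicatively large} if no monomial $x^l$ with $l\neq0$ is constant on it.

\section{Universal covers of circularly ordered groups}\label{sec:covers}

\noindent We need two things about a circularly ordered abelian group $(G,\triangleleft)$:
\begin{enumerate}
\item it can be unwound to a linearly ordered group;
\item inequalities in the latter translate into quantifier-free formulas.
\end{enumerate}

\meno Let $H$ be a linearly ordered abelian group, let $\omega>0$ be such that $\zz\omega$ is cofinal in $H$, and let $e:H\to G$ be a surjective homomorphism with kernel $\zz\omega$. Then
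\begin{equation}\label{eq:wind}
a,b,c \text{ have lifts } \alpha,\beta,\gamma\in H \text{ with } \alpha<\beta<\gamma<\alpha+\omega
\end{equation}
defines a circular order on $G$. If this order is $\triangleleft$, we call $(H,\omega,e)$ a {\bf universal cover} of $(G,\triangleleft)$. In that case, let $\log a$ be the lift of $a$ in $[0,\omega)$. Then $\triangleleft(a,b,c)$ holds exactly when $(\log a,\log b,\log c)$ is a cyclic permutation of a strictly increasing triple.

Write $a\lessdot b$ if $a=1\neq b$ or $\triangleleft(1,a,b)$; this is the linear order obtained by cutting $\triangleleft$ at $1$. Put $\varepsilon(a,b)=1$ if $ab\lessdot a$, and $\varepsilon(a,b)=0$ otherwise. The map $k\omega+\log a\mapsto(k,a)$ identifies any universal cover with the lexicographic product of $\zz$ and $(G,\lessdot)$, with addition
\begin{equation}\label{eq:carry}
(k,a)+(k',b)=\big(k+k'+\varepsilon(a,b),\,ab\big).
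\end{equation}
So the cover is unique, and an extension $(G,\triangleleft)\subseteq(G',\triangleleft)$ gives an extension $H\subseteq H'$ of ordered groups. We call $k$ the {\bf integer part} of $(k,a)$. The existence of covers is a classical theorem of Rieger \cite{Rieger}, whose proof we include for completeness.

\begin{lem}\label{lem:cover}
Each circularly ordered abelian group admits a universal cover.
\end{lem}

\begin{proof}
Give $H=\zz\times G$ the lexicographic order and the operation \eqref{eq:carry}. Put $0=(0,1_G)$, $\omega=(1,1_G)$, and $e(k,a)=a$. Multiplication by $a$ carries $\lessdot$ to the order cut at $a$, which is $\lessdot$ with the segment $\{c\mid c\lessdot a\}$ moved to the end. Hence $T_\alpha:\beta\mapsto\alpha+\beta$ is an increasing bijection of $H$ which lifts multiplication by $e(\alpha)$ and sends $0$ to $\alpha$. There is only one such map. Indeed, an increasing bijection lifting the identity and fixing $0$ fixes each $(k,1_G)$, so it preserves each block $\{k\}\times G$ and is the identity.

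It follows that $T_\alpha T_\beta=T_{\alpha+\beta}$, so $H$ is a group with a left-invariant order. Commutators lie in the central subgroup $\zz\omega=\ker e$, so the commutator map is bi-additive. By \eqref{eq:carry} its values lie in $\{0,\pm\omega\}$, so it vanishes and $H$ is abelian. Finally, $\triangleleft$ and \eqref{eq:wind} give the same linear order when cut at $1$, so they are equal.
\end{proof}

\noindent Let $H_\qq=\qq\otimes H$ be the ordered divisible hull of $H$, with the order topology. The topology of $H_\qq^m$ has a basis consisting of the {\bf boxes}
$$B=\{y\in H_\qq^m\mid \alpha_i<Ny_i<\beta_i \text{ for } 1\leq i\leq m\},$$
where $N\geq1$ is an integer and $\alpha_i<\beta_i$ are in $H$. The {\bf shape} of a box so presented consists of $N$ and the integer parts of the $\alpha_i$ and $\beta_i$. Its {\bf parameters} are $e(\alpha),e(\beta)\in G^m$.

\begin{lem}\label{lem:box}
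Fix a shape. The tuples which are parameters of a box $B$ of this shape form a quantifier-free definable set, and $e(B\cap H^m)$ is quantifier-free definable from the parameters. The formulas do not depend on $(G,\triangleleft)$.
\end{lem}

\begin{proof}
Once the integers $k_j$ are fixed, \eqref{eq:carry} turns an inequality between sums of elements $(k_j,a_j)$ into a quantifier-free condition on the $a_j$, by distinguishing cases according to the values of $\varepsilon$. This gives the first claim. If $\xi\in B\cap H^m$, then $|\xi_i|\leq\max(|\alpha_i|,|\beta_i|)$, so the integer parts of the $\xi_i$ lie in a finite set determined by the shape. A disjunction over this set gives the second claim.
\end{proof}

\section{Existence of the model companion}\label{sec:companion}

\noindent Since $\ACFO^-$ is an $\forall\exists$-theory, it has a model companion exactly when its existentially closed models form an elementary class \cite[Theorem 8.3.6]{Hodges}. So there are two tasks:
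\begin{enumerate}
\item describing these models by a density condition;
\item expressing that condition by first-order sentences.
\end{enumerate}
In this section, $(F,\triangleleft)$ is a model of $\ACFO^-$, and $(H,\omega,e)$ is the universal cover of $(F^\times,\triangleleft)$.

\subsection{A density characterization of the existentially closed models}
We say that $(F,\triangleleft)$ satisfies the {\bf density condition} if $e^{-1}(V)$ is dense in $H_\qq^m$ for all $m$ and all multiplicatively large varieties $V\subseteq(F^\times)^m$. Equivalently, each such $V$ meets $e(B\cap H^m)$ for every box $B$.

\begin{lem}\label{lem:ec-dense}
If $(F,\triangleleft)$ is existentially closed, then it satisfies the density condition.
\end{lem}

\begin{proof}
Let $V\subseteq(F^\times)^m$ be multiplicatively large, let $B$ be a box, and pick $u\in B$. We build an extension in which a generic point of $V$ has a lift infinitely close to $u$.

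Let $b$ be a generic point of $V$ over $F$ in an algebraically closed field $F'\supseteq F$. The $b_i$ are multiplicatively independent over $F^\times$. As $F^\times$ is divisible, the projection $F^\times\times\la b_1,\ldots,b_m\ra\to F^\times$ extends to a homomorphism $F'^\times\to F^\times$. Its kernel $D$ contains the $b_i$, and $F'^\times=F^\times\times D$. All roots of unity lie in $F$, so $D$ is torsion-free and can be made a linearly ordered group. As $H_\qq$ is divisible, there is a homomorphism $\lambda:D\to H_\qq$ with $\lambda(b_i)=u_i$ for all $i$.

Order the group $H'=H\times D$ through its embedding
$$(h,d)\mapsto\big(h+\lambda(d),\,d\big)$$
into the lexicographic product $H_\qq\times D$. This extends the order of $H$, and $\zz\omega$ remains cofinal. The homomorphism $(h,d)\mapsto e(h)d$ maps $H'$ onto $F'^\times$ with kernel $\zz\omega$. So \eqref{eq:wind} defines a circular order on $F'^\times$ which extends $\triangleleft$ and has $H'$ as its universal cover. The lift $(0,b_i)$ of $b_i$ is sent by the embedding to $(u_i,b_i)$, so these lifts satisfy the strict inequalities defining $B$. By Lemma~\ref{lem:box}, lying in $V$ and having such lifts is a quantifier-free condition over $F$. Since $b$ satisfies it, so does a tuple from $F$.
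\end{proof}

\begin{lem}\label{lem:dense-ec}
If $(F,\triangleleft)$ satisfies the density condition, then it is existentially closed.
\end{lem}

\begin{proof}
Let a quantifier-free formula over $F$ have a solution in a model $(F',\triangleleft)\supseteq(F,\triangleleft)$ of $\ACFO^-$, with universal cover $H'\supseteq H$. Let
$$A=\{a_0,\ldots,a_r\},\qquad 1=a_0\lessdot a_1\lessdot\cdots\lessdot a_r,$$
consist of $1$ and the nonzero values of all subterms of the formula at this solution. It is enough to find an $F$-algebra homomorphism $s:F[A,A^{-1}]\to F$ with $s(a_0)\lessdot\cdots\lessdot s(a_r)$. Such a map commutes with the evaluation of the subterms and preserves $=$, $\triangleleft$, and their negations on $A\cup\{0\}$. It therefore sends our solution to a solution in $F$.

We may assume $A\not\subseteq F$. The group $F'^\times/F^\times$ is torsion-free because $F$ is algebraically closed. Hence
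$$\la F^\times,A\ra=F^\times\times\la b_1,\ldots,b_m\ra$$
for some $b_1,\ldots,b_m$ multiplicatively independent over $F^\times$. The locus $V\subseteq(F^\times)^m$ of $b$ over $F$ is a multiplicatively large variety with coordinate ring $F[A,A^{-1}]$. For $1\leq j\leq r$, we can write $\log a_j=L_j(\log b)$, where
$$L_j(y)=\gamma_j+k_{j1}y_1+\cdots+k_{jm}y_m,\qquad \gamma_j\in H,\quad k_j\in\zz^m.$$
The system
$$0<L_1(y)<\cdots<L_r(y)<\omega$$
has the solution $\log b$ in $H'_\qq$. By quantifier elimination for nontrivial divisible ordered abelian groups, it has a solution in $H_\qq$. Its solution set in $H_\qq^m$ is open, so the density condition gives a solution $\eta\in H^m$ with $e(\eta)\in V$.

Let $s$ be evaluation at $e(\eta)$. From $a_j=e(\gamma_j)b^{k_j}$ we get $s(a_j)=e(L_j(\eta))$, so $\log s(a_j)=L_j(\eta)$. Thus $1\lessdot s(a_1)\lessdot\cdots\lessdot s(a_r)$.
\end{proof}

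\subsection{First-order axioms}
For $V\subseteq(F^\times)^m$, let $\Pi_k(V)$ be the set of coordinatewise products of $k$ elements of $V$. The next criterion is derived in \cite[Section 3.2]{Tran} from the indecomposability theorem and the classification of subgroups of tori. Linear independence of characters gives it directly.

\begin{lem}\label{lem:product}
A variety $V\subseteq(F^\times)^m$ is multiplicatively large exactly when $\Pi_{2m}(V)=(F^\times)^m$.
\end{lem}

\begin{proof}
A monomial which is constant on $V$ is constant on $\Pi_{2m}(V)$, which gives one direction. For the other, let $V$ be multiplicatively large. After a translation, it contains the identity. The Zariski closures $W_k$ of $\Pi_k(V)$ in $(F^\times)^m$, for $k\geq0$, then form an increasing chain of irreducible sets, and $W_{k+1}$ is the closure of $W_kV$. By dimension, the chain is constant from $k=m$ on. So $W_m$ is a monoid containing $V$.

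The monomials $x^l$ restrict to pairwise distinct homomorphisms $W_m\to F^\times$. By the Dedekind--Artin lemma they are linearly independent, so no nonzero Laurent polynomial vanishes on $W_m$. Hence the constructible set $\Pi_m(V)$ is Zariski dense, and it contains a nonempty open subset $O$ of $(F^\times)^m$. For every $c\in(F^\times)^m$, the open sets $O$ and $cO^{-1}$ meet, so $c\in\Pi_{2m}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:companion}]
Given $P,Q,R_1,\ldots,R_m\in F[t_1,\ldots,t_n]$, set
$$X=\Big\{\Big(\frac{R_1(t)}{Q(t)},\ldots,\frac{R_m(t)}{Q(t)}\Big)\ \Big|\ t\in F^n,\ P(t)=0,\ (QR_1\cdots R_m)(t)\neq0\Big\}.$$
For each $m$, $n$, degree bound, and shape, consider the following statement about all polynomials within the degree bound:
\begin{quote}
if $P$ is irreducible and $\Pi_{2m}(X)=(F^\times)^m$, then $X$ meets $e(B\cap H^m)$ for every box $B$ of the given shape.
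\end{quote}
It is first-order, by Lemma~\ref{lem:box} and because irreducibility of a polynomial of bounded degree is a first-order property of its coefficients. Let $\ACFO$ consist of $\ACFO^-$ and all these sentences.

A set $X$ satisfying the hypothesis is a variety, being the image of a nonempty open subset of an irreducible hypersurface. It is multiplicatively large by Lemma~\ref{lem:product}. So the density condition implies the axioms. Conversely, every variety $V$ is birational to a hypersurface \cite[Proposition I.4.9]{Hartshorne}, so it has a Zariski dense subset of the form $X$ with $P$ irreducible. If $V$ is multiplicatively large, then so is $X$, and Lemma~\ref{lem:product} shows that the axioms apply to $X$. So the axioms imply the density condition. By Lemmas~\ref{lem:ec-dense} and~\ref{lem:dense-ec}, the models of $\ACFO$ are the existentially closed models of $\ACFO^-$.
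\end{proof}

\section{Existential closedness of the standard models}\label{sec:standard}

\noindent It remains to check the density condition for $(\ff,\triangleleft)$. We proceed by:
\begin{enumerate}
\item passing from a variety to a curve, and showing that a curve cannot have very few points;
\item bounding character sums, and deducing that a failure of density would produce a curve with very few points.
\end{enumerate}
All varieties in this section are over $\ff$. For a curve $C$ defined over $\ff_q$, we write $N_n=|C(\ff_{q^n})|$.

\subsection{Two lemmas on curves}
Both lemmas are standard. Only finitely many monomials will matter at a time, so we do not need our curve to be multiplicatively large.

\begin{lem}\label{lem:curve}
Let $f_1,\ldots,f_k$, with $k\geq1$, be monomials which are nonconstant on a variety $V$. Then there is a curve $C\subseteq V$ on which they are all nonconstant.
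\end{lem}

\begin{proof}
Passing to a dense subset, we may assume that $V$ is locally closed. Fix $a\in V$, and let $Z\subsetneq V$ be the zero set of $\prod_i(f_i-f_i(a))$. Let $C$ be minimal among the irreducible closed subsets of $V$ which contain $a$ and are not contained in $Z$. Each $f_i$ is nonconstant on $C$, so $r=\dim C\geq1$.

Suppose $r\geq2$. By Krull's principal ideal theorem, the components of the nonempty set $C\cap Z$ have dimension $r-1\geq1$. Choose a point other than $a$ on each of them, and a hyperplane through $a$ missing the chosen points. Let $C'$ be a component through $a$ of the section of $C$ by this hyperplane. It has dimension $r-1$ and is not a component of $C\cap Z$. So $C'\not\subseteq Z$, contradicting minimality.
\end{proof}

\noindent Our only input from the arithmetic of curves is Riemann's inequality \cite[Theorem 1.4.17]{Stichtenoth}:

\begin{fact}\label{fact:riemann}
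Let $K$ be a function field in one variable with full constant field $\ff_q$ and genus $g$. For every divisor $D$ of $K$, the space $\{f\in K^\times\mid \operatorname{div}(f)+D\geq0\}\cup\{0\}$ has dimension at least $\deg D+1-g$ over $\ff_q$.
\end{fact}

\begin{lem}\label{lem:euler}
If $C$ is a curve defined over $\ff_q$, then $\sum_{n\geq1}N_n/(nq^n)$ diverges.
\end{lem}

\begin{proof}
Let $K=\ff_q(C)$. With finitely many exceptions, the places of $K$ correspond to the Frobenius orbits of nonsingular points of $C$, a place of degree $n$ giving $n$ points of $C(\ff_{q^n})$. If the series converged, so would the sum $\sum_v q^{-\deg v}$ over all places, and therefore so would
$$\prod_v\big(1-q^{-\deg v}\big)^{-1}=\sum_{D\geq0}q^{-\deg D}.$$
By Fact~\ref{fact:riemann}, a divisor of degree $k\geq g$ is linearly equivalent to at least $(q^{k+1-g}-1)/(q-1)\geq q^{k-g}$ effective divisors. So infinitely many degrees $k$ each contribute at least $q^{-g}$ to the last sum, a contradiction.
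\end{proof}

\subsection{Frobenius symmetry and density}
Let $\chi:\ff^\times\to\bbT$ be an injective homomorphism. The following estimate is our substitute for the Weil bound.

\begin{lem}\label{lem:parseval}
Let $C$ be a curve defined over $\ff_q$, and let $f$ be a monomial which is nonconstant on $C$. There is a constant $d$ such that for all $n$,
$$\Big|\sum_{a\in C(\ff_{q^n})}\chi(f(a))\Big|^2\leq\frac{d\,q^nN_n}{n}.$$
\end{lem}

\begin{proof}
As $f$ is nonconstant on the irreducible curve $C$, the sizes of its fibers are bounded by some $d$. For a character $\psi$ of $\ff_{q^n}^\times$, put $S(\psi)=\sum_{a\in C(\ff_{q^n})}\psi(f(a))$. Raising coordinates to the $q$th power permutes $C(\ff_{q^n})$ and replaces $f(a)$ by $f(a)^q$. Hence $S(\psi^q)=S(\psi)$.

Since $\chi$ is injective, its restriction to $\ff_{q^n}^\times$ has order $q^n-1$. So $\chi,\chi^q,\ldots,\chi^{q^{n-1}}$ restrict to $n$ distinct characters, all with the same sum. By orthogonality,
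\[
n|S(\chi)|^2\leq\sum_\psi|S(\psi)|^2=(q^n-1)\,\big|\{(a,b)\in C(\ff_{q^n})^2\mid f(a)=f(b)\}\big|\leq d\,q^nN_n.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dense}
If $V\subseteq(\ff^\times)^m$ is a multiplicatively large variety, then $\chi(V)$ is dense in $\bbT^m$.
\end{prop}

\begin{proof}
Suppose not. Then some continuous function $\bbT^m\to\rr$ vanishes on $\chi(V)$ and has mean value $3$. Approximate it uniformly to within $1$ by a real trigonometric polynomial, and subtract $1$. The result has constant term at least $1$ and is at most $0$ on $\chi(V)$. This gives a finite nonempty set $\Lambda\subseteq\zz^m\setminus\{0\}$ and complex numbers $c_l$ such that, for every $a\in V$, the sum below is real and
\begin{equation}\label{eq:bias}
\sum_{l\in\Lambda}c_l\,\chi(a^l)\leq-1.
\end{equation}
By Lemma~\ref{lem:curve}, there is a curve $C\subseteq V$ on which $x^l$ is nonconstant for all $l\in\Lambda$. It is defined over some $\ff_q$. Summing \eqref{eq:bias} over $C(\ff_{q^n})$ and applying Lemma~\ref{lem:parseval}, we find a constant $M$ such that for all $n$,
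$$N_n\leq\sum_{l\in\Lambda}|c_l|\,\Big|\sum_{a\in C(\ff_{q^n})}\chi(a^l)\Big|\leq M\sqrt{\frac{q^nN_n}{n}}.$$
Thus $N_n/(nq^n)\leq M^2/n^2$, which contradicts Lemma~\ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Let $(H,\omega,e)$ be the universal cover of $(\ff^\times,\triangleleft)$. Since $\ff^\times$ is a torsion group, $H_\qq=\qq\omega$. We identify this ordered group with $\qq$, so that $\omega=1$ and $\zz\subseteq H\subseteq\qq$. Then
$$\chi(e(h))=\exp(2\pi ih)$$
defines an injective homomorphism $\chi:\ff^\times\to\bbT$. Let $V\subseteq(\ff^\times)^m$ be multiplicatively large. The set $e^{-1}(V)$ is the full preimage of $\chi(V)$ under the open map $\rr^m\to\bbT^m$, $y\mapsto\exp(2\pi iy)$. By Proposition~\ref{prop:dense}, it is dense in $\rr^m$, and hence in $\qq^m=H_\qq^m$. So $(\ff,\triangleleft)$ satisfies the density condition and is a model of $\ACFO$.
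\end{proof}

\begin{rem}
Model companions are unique, so our axioms are equivalent to those in \cite{Tran}. The proof given there goes through quantifier elimination for multiplicative groups, model companions for their ordered versions in each characteristic, and a Bertini argument producing multiplicatively large curves. These steps have no counterpart here.

The Weil bounds do give more than Theorem~\ref{thm:standard} asks for: the sets $\chi(C(\ff_{q^n}))$ equidistribute, with square-root cancellation in the character sums, whenever the curve $C$ is multiplicatively large. We do not recover this. Moreover, Lemma~\ref{lem:parseval} says nothing when $n=1$, so it cannot replace the Weil bounds in results about large prime fields such as those of \cite{Hrushovski}.
\end{rem}

\end{document}
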